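# A Tree for Pure $\Sigma_2$-Elementarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wilken's description of $\mathcal R_2$ on all ordinals. The ordinals are laid out as a labelled tree, on which each of $\le_1$ and $\le_2$ obeys a one-line rule.

## 1 Introduction

Natural theorems that strong theories fail to prove are often recognized by the ordinal notations hidden in them. An example is Carlson's extension of Kruskal's theorem to pairs of trees [C16], which is unprovable in $\Pi^1_1\text{-}\mathrm{CA}_0$ [W18]. The notations behind it are patterns of resemblance [C01, C09]. They are the finite substructures of $\mathcal R_2=(\mathrm{Ord};\le,\le_1,\le_2)$, where, by recursion on $\beta$,
$$\alpha\le_i\beta\iff(\alpha;\le,\le_1,\le_2)\preceq_{\Sigma_i}(\beta;\le,\le_1,\le_2).$$

### The structure $\mathcal R_2$ and its core

Carlson [C99] computed the analogous structure $\mathcal R_1$ by enumerating its connectivity components. Carlson and Wilken [CW] introduced *tracking chains* to compute $\mathcal R_2$ below the ordinal $\upsilon_1$ of $\Pi^1_1\text{-}\mathrm{CA}_0$. Wilken reworked the arithmetic [W17], identified this segment as the core [W18], and then determined the $<_1$- and $<_2$-predecessors of every ordinal [W21, Theorem 4.2].

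We reprove that result as Theorem 4.1. It has the following consequence, where $\upsilon_\iota$ is defined in Section 2 and $I$ is the class of ordinals greater than $1$ that are not successors of limits.

**Theorem 1.1** (Wilken).

1. The $\upsilon_\iota$ with $\iota>0$ form a $<_1$-chain. The $<_2$-predecessors of $\upsilon_\iota$ are the $\upsilon_\xi$ with $\xi\in I\cap\iota$.
2. If $\lambda$ is zero or a limit, $\upsilon_{\lambda+1}$ has no $<_1$-predecessor above $\upsilon_\lambda$ and no $<_2$-successor.
3. For $\iota\in I$, the $<_2$-successors of $\upsilon_\iota$ are the larger multiples of $\upsilon_\xi$ if $\iota=\xi+1$, and of $\upsilon_\iota$ if $\iota$ is a limit. The suprema of $<_2$-chains of limit type are the $\upsilon_\lambda$ with $\lambda$ a limit.

### The method and its sources

The indices in a tracking chain are collapsed ordinals, so copying a configuration requires base transformations and many case distinctions. We leave the indices uncollapsed, and a copy then carries the same labels as its original. We also give each non-final segment of a main line an auxiliary last node, a *ghost*, which makes all these segments alike. One reflection argument and one incompressibility argument then serve both relations.

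Main lines, the use of incompressible sets, and the planting of a copy of $\bar c$ in Claim 4.4 come from [CW, W21]. The two kinds of sentence used to refute $\le_2$ are those of [C09, CW]. Lemma 3.5 mirrors a recurrence theorem of Carlson [CS], and Lemma 2.2 is a variant of [W07, 8.1, 8.2]. Degrees with a symbolic $\Omega$ are in the spirit of Taranovsky [T], and the rule for $\le_2$ resembles the label rule of Buchholz's hydras [B].

### Organization of this article

Section 2 states the imported facts, which concern only the collapsing functions of [W07]. Section 3 builds the tree and matches it with tracking chains. Section 4 proves the theorem. No result about $\mathcal R_2$ or tracking chains is assumed.

We define the evaluation $\mathrm o$ of tracking chains as their unique order isomorphism with the ordinals. Wilken introduces the same map by closed formulas and shows that it is this isomorphism [W21, §3.5]. We neither use nor rederive his formulas. Proposition 3.10 computes $\mathrm o$ directly.

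## 2 Preliminaries

An ordinal is *principal* if it is a power of $\omega$, and $\mathbb E$ is the class of epsilon numbers. The last summand in the Cantor normal form of $\alpha$ is $\mathrm{end}(\alpha)$, and its exponent is $\mathrm{logend}(\alpha)$. Both are $0$ for $\alpha=0$. We write $\alpha/\beta$ for the $\gamma$ with $\alpha=\beta\gamma$. In an expression $\delta+q$, the ordinal $\delta$ is zero or a limit and $q$ is finite.

### 2.1 Collapsing functions

For $\tau\in\{1\}\cup\mathbb E$, let $\tau^\dagger$ be the least uncountable cardinal above $\tau$. We use the functions $\vartheta^\tau$ of [W07]. The set $T^\tau$ is generated from the *parameters* $\xi<\tau$ by addition and the functions $\vartheta^\sigma$, $\sigma=\tau,\tau^\dagger,\tau^{\dagger\dagger},\dots$, where $\vartheta^\sigma$ takes arguments below $\sigma^{\dagger\dagger}$. Its elements have unique terms.

Put $\vartheta=\vartheta^\tau$, and let $a^*$ be the greatest $\vartheta$-subterm of $a$, or $0$ if there is none. Arguments are written $\Delta+\eta$ with $\tau^\dagger\mid\Delta$ and $\eta<\tau^\dagger$. Set
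$$(\vartheta a)^+=\vartheta(a+1),\qquad\Theta_0(\tau)=\tau,\qquad\Theta_{n+1}(\tau)=\vartheta(\Theta_n(\tau^\dagger)).$$

* **(T1)** [W07, 3.30] The function $\vartheta$ is injective, with principal values in $[\tau,\tau^\dagger)$, and $a^*<\vartheta a$. We have $\vartheta a<\vartheta b$ iff either $a<b$ and $a^*<\vartheta b$, or $\vartheta a\le b^*$.
* **(T2)** [W07, 4.2, 4.3] The value $\vartheta(\Delta+\eta)$ is an epsilon number above $\tau$ iff $\Delta>0$. We have $\vartheta\eta=\tau\omega^{\eta+1}$ if $\eta=\delta+q$ with $\tau<\delta\in\mathbb E$, and $\vartheta\eta=\tau\omega^\eta$ otherwise.
* **(T3)** [W07, 3.23] The set $T^\tau\cap\tau^\dagger$ is the ordinal $\tau^\infty=\sup_n\Theta_n(\tau)$.

A *renaming* replaces $\vartheta^\tau,\vartheta^{\tau^\dagger},\dots$ by $\vartheta^\sigma,\vartheta^{\sigma^\dagger},\dots$, where $\sigma,\tau\in\mathbb E$, and moves the parameters by a map preserving order, addition and $\omega$-powers. By (T1) and (T2), the renaming preserves these too.

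If $\alpha=\vartheta(\Delta+\eta)$ with $\Delta>0$, then $\Delta$ is a $T^{\tau^\dagger}$-term with parameters below $\alpha$. Let $\iota_\alpha(\Delta)$ be its renaming into $T^\alpha$ with the same parameters.

* **(T4)** [W07, 6.3, 7.2] We have $\iota_\alpha(\Delta)<\alpha^+=\vartheta^\alpha(\Delta)$.

Finally, $\upsilon_0=0$, $\upsilon_{\iota+1}=(1+\upsilon_\iota)^\infty$, and $\upsilon$ is continuous at limits.

### 2.2 Indices and degrees

**Definition 2.1.** Call $c=\vartheta^\tau(\Delta+\eta)$ *small* if $\Delta=0$ and *large* otherwise. Call $\eta$ *fixed* if $\eta=\vartheta^\tau(\Gamma+\rho)>\Delta^*$ with $\Gamma>\Delta$. The *degree* of $c$ is
$$d(c)=\begin{cases}\log(c/\tau)&c\text{ small},\\ \Delta+\zeta&c\text{ large},\end{cases}$$
where $\zeta=0$ if $\eta$ is fixed and $\zeta=\mathrm{logend}(\eta)$ otherwise.

By [W07, 4.4], this $\zeta$ is Wilken's $\zeta^\tau_c$. Renamings preserve degrees.

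Put $\Omega_0=1$ and $\Omega_k=\aleph_k$ for ordinals $k>0$. For non-limit $k$ let $\vartheta_k=\vartheta^{\Omega_k}$. The class $T$ of *indices* is generated from $0$ by addition and these $\vartheta_k$, applied to arguments below $\Omega_{k+2}$.

If $\mathrm{end}(a)$ is a value of $\vartheta_k$, the index $a$ has *level* $\ell(a)=k$ and degree $d(a)=d(\mathrm{end}(a))$. Let $a^{*k}$ be the greatest $\vartheta_k$-subterm of $a$ outside the scope of every $\vartheta_j$ with $j<k$, or $0$ if there is none. From (T2) we get:

* **(C)** If $\gamma$ is large of level $j$, the class $\{a\in T:a^{*j}<\gamma\}$ contains all $\Omega_i\in T$. It is closed under addition, $\omega$-powers and taking Cantor normal form exponents.

**Lemma 2.2.** Fix large $\gamma_j$ of level $j$ for some of the levels $j<k$. Call an index $a$ *good* if $a^{*j}<\gamma_j$ for all these $j$. Let $c$ be good, large and of level $k$.

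(a) The degree $d(c)$ is good, and $d(c)^{*k}<c$.

(b) Let $b<c$ and $e$ be good, with $\Omega_{k+1}\le e<d(c)$ and $e^{*k}<c$. Some good large $c'\in(b,c)$ of level $k$ has degree $e$.

(c) There is a good principal $\bar c\in[\Omega_k,c)$ such that $d(c')<d(c)$ and $c'^+<c$ for every principal index $c'\in(\bar c,c)$.

**Proof.** Drop the subscript $k$ and let $c=\vartheta(\Delta+\eta)$, $d(c)=\Delta+\zeta$. Part (a) follows from (T1) and (C). By (T1), $\vartheta(\Delta+\xi)$ exceeds $\xi$ and increases with $\xi<\Omega_{k+1}$.

(b) Write $e=\Gamma+\zeta'$ with $\Omega_{k+1}\mid\Gamma$ and $\zeta'<\Omega_{k+1}$. For good $\xi<\Omega_{k+1}$, the index $c'=\vartheta(\Gamma+\xi+\omega^{\zeta'}\cdot2)$ is good and has degree $e$. If $\Gamma<\Delta$, take $\xi=b$.

Otherwise $\zeta'<\zeta$, so $\eta$ is a limit and is not fixed. It suffices to find a good $\xi<\eta$ with $b<\vartheta(\Delta+\xi)$. We use induction on $b$ and may assume $b=\vartheta a$. If $a<\Delta+\eta$, choose a good $\xi<\eta$ with $a<\Delta+\xi$ and, by induction, $a^*<\vartheta(\Delta+\xi)$. If not, then $b\le(\Delta+\eta)^*$. Take $\xi=0$ if $b\le\Delta^*$, and $\xi=b$ if $b<\eta$. The remaining possibility $b=\eta>\Delta^*$ would make $\eta$ fixed.

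(c) Let $\bar c$ be the maximum of $\Omega_k$, $(\Delta+\eta)^*$ and, if $\eta$ is neither zero nor fixed, $\vartheta(\Delta+\eta_0)$, where $\eta=\eta_0+\omega^\zeta$ in normal form. If $c'=\vartheta(\Delta'+\eta')\in(\bar c,c)$, then $\Delta'+\eta'<\Delta+\eta$. Both claims follow when $\Delta'<\Delta$. If $\Delta'=\Delta$, then $\eta$ is not fixed, since otherwise $c'<\eta\le\bar c$. So $\eta_0<\eta'<\eta_0+\omega^\zeta$, whence $\mathrm{logend}(\eta')<\zeta$ and $\eta'+1<\eta$. ∎

Define inductively: an index $a>0$ is *$k$-critical* if $\mathrm{end}(a)=\Omega_{k+1}$, or if $\ell(a)>k$ and $d(a)$ is $k$-critical.

**Lemma 2.3.** The index $\omega^a$ is $k$-critical iff $a$ is. Hence the $k$-critical indices are the $\Omega_{k+1}\cdot a$ with $a$ a successor or $k$-critical.

**Proof.** The cases $a=0$ and $a=\omega^a$ are trivial. Otherwise $\omega^a=\Omega_j\omega^e$ is small of degree $e>0$. Then $a$ and $e$ have the same last summand, whose level is at most $j$. For the second statement, apply the first to last summands. ∎

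## 3 The Tree and Its Tracking Chains

### 3.1 Construction

Add a symbol $\infty_k$ above $T\cap\Omega_{k+1}$ and below $\Omega_{k+1}$. We count it as principal and large, of level $k$ and degree $\infty_{k+1}$. For non-limit $k$, parts (b) and (c) of Lemma 2.2 hold for $c=\infty_k$, with $\xi=b$ and $\bar c=\Omega_k$.

**Definition 3.1.** The tree has a root $0$ of degree $\infty_0$. Every other node $x$ has a principal *base* $c(x)$, a level $\ell(x)=\ell(c(x))$ and a degree $d(x)$. For $x\ne0$ put

> $x\sqsubseteq_2y$ iff $y$ is in the subtree of $x$ and every node after $x$ on the path to $y$, including $y$, has level greater than $\ell(x)$.

The bases $c(u)$ with $u\sqsubseteq_2x$ are the *bounds* at $x$. An index $a$ is *available* at $x$ if $a^{*\ell(u)}<c(u)$ for each bound. The root has no bounds.

For each nonzero $a\le d(x)$ that is available at $x$ or equal to $d(x)$, the node $x$ has a *line* of children $x\langle a,\pi\rangle$, all with base $c=\mathrm{end}(a)$.

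* The *top* has position $\pi=\top$ and degree $d(c)$.
* The *minor* nodes have the positions $\pi=\omega^{e_1}+\dots+\omega^{e_r}$, where $r\ge1$ and $d(c)\ge e_1\ge\dots\ge e_r$, the $e_i$ being $\ell(c)$-critical indices available at the top. Such a node has degree $e_r$.

The *spine* is the branch $(s_k)_{k\in\mathrm{Ord}}$ with $s_0=0\langle\infty_0,\top\rangle$ and $s_{k+1}=s_k\langle\infty_{k+1},\top\rangle$. At a limit $\lambda$ it continues with a new node $s_\lambda$ of base $\infty_\lambda$ and degree $\infty_{\lambda+1}$.

Nodes are ordered lexicographically by their paths. Ancestors come first, and $\top$ is the greatest position.

The level rises by at most one from parent to child, and only if the parent has large base. So a node of level $k$ has exactly one $\sqsubset_2$-predecessor of each level below $k$, and these have large bases. By Lemma 2.2(a) and (C), a degree $d(x)\in T$ is available at $x$. Availability also gives:

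* **(D)** Along a path that stays at levels $\ge k$, the bases of the nodes of level $k$ strictly decrease.

**Lemma 3.2.** The subtree of a node off the spine is well-founded.

**Proof.** Let $x$ have level $k$ and a base in $T$. By (T3), $c(x)<\Theta_n(\Omega_k)$ for some $n$. Consider the descendants $y$ reached through levels $\ge k$. For $c$ of level $j$, (T1) shows that $c<\Theta_{i+1}(\Omega_j)$ implies $d(c)<\Theta_i(\Omega_{j+1})$. By induction and (D), a bound of level $k+i$ at $y$ is below $\Theta_{n-i}(\Omega_{k+i})$, which forces $i<n$.

List the bounds of levels $k,\dots,\ell(y)$ at $y$, and pad the list to length $n$ with a symbol above all bases. This tuple decreases lexicographically from parent to child. On an infinite branch, take for $x$ a node of least level among those with base in $T$ to get a contradiction. ∎

The *component* $K_x(a)$ consists of the line with index $a$ under $x$ and all its descendants. It is *closed* if $a<d(x)$. Let $W_x(e)$ be the union of the $K_x(a)$ with $a\le e$. For $x\ne0$ put

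> $x\sqsubseteq_1y$ iff $x\le y$ and every closed component containing $x$ contains $y$.

The root is $\sqsubseteq_i$-related only to itself. The relation $\sqsubseteq_1$ is transitive, and the $\sqsubseteq_1$-successors of a node form an interval.

For $x$ off the spine, let $z(x)$ be the last node of its subtree. It is reached by *maximal steps* $v\mapsto v\langle d(v),\top\rangle$. The *ghosts* are the nodes $z(u)$ with $u$ minor. All other nodes are *points*. The points have order type $\mathrm{Ord}$, and we identify each point with its ordinal.

For example, $d(\varepsilon_0)=\Omega_1$, so the line of $K_0(\varepsilon_0)$ has the positions $\Omega_1\cdot n$ and $\top$. These are the ordinals $\varepsilon_0\cdot n$ and $\varepsilon_0\cdot\omega$. Each is followed by the components of index below $\varepsilon_0$ and by a leaf of level $1$. That leaf is a ghost except under the top, where it yields $\varepsilon_0\cdot\omega\sqsubset_2\varepsilon_0\cdot(\omega+1)$.

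### 3.2 Components

Let $u$ be minor of level $k$. Since $d(u)$ is $k$-critical, $z(u)$ has base $\Omega_{k+1}$ and $u\sqsubset_2z(u)$. The node after $z(u)$ is the successor $u^+$ of $u$ on its line, whose position is obtained by adding $\Omega_{k+1}$. The nodes $u$, $z(u)$ and $u^+$ lie in the same closed components.

Consider the last non-maximal step on the path to a leaf $z(x)$. It leads to $x$ or to an ancestor of $x$. If that node is minor, $z(x)$ is its ghost. Otherwise $z(x)$ is a point and ends a closed component containing $x$. In particular, every closed component ends with a point.

We identify the nodes of $W_x(e)$ or $K_x(a)$ with their sequences of labels after $x$. For $K_x(a)$ we replace the first index by $\mathrm{end}(a)$. Let $m(y)$ be the least level in the sequence $y$. The order, both relations, $m$, and the ghosts other than the last node can be read off these sequences.

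Which sequences occur depends only on the bounds at $x$, and for $K_x(a)$ only on the bounds of level below $\ell(a)$. Larger bounds admit more sequences. Write $W(e)$ and $K(c)$ for the structures of points formed without bounds, the last node counting as a point. They occur as $W_s(e)$ and $K_s(c)$ under all sufficiently late spine nodes $s$.

**Lemma 3.3.**

(a) Let $w<v\le y$, where $v$ is on the line of a component containing $y$, and compute $m$ in that component. Then $w\sqsubset_1y$ iff $w\sqsubset_1v$. Also $w\sqsubset_2y$ iff $w\sqsubset_2v$ and $\ell(w)<m(y)$.

(b) If $w$ is in the subtree of a minor node $u$ and $w\sqsubseteq_1z(u)$, then $u\sqsubseteq_2w$.

**Proof.** (a) We have $v\sqsubseteq_1y$, and the ancestors of $y$ before $v$ are the proper ancestors of $v$.

(b) No closed component under $u$ contains $z(u)$. So each step from $u$ to $w$ uses the degree of its starting node as index. Inductively, that degree is $j$-critical for some $j\ge\ell(u)$, and the step therefore reaches a level above $\ell(u)$. ∎

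Call a node *isolated* if it is first or a successor on its line.

**Lemma 3.4.** Let $v$ be isolated, of level $k$ and base $c$. Let $p$ be the parent of $v$ if $v$ is first, and the parent of $z(u)$ if $v=u^+$.

(a) For some $a_0$, the points between $\max(\{p\}\cup W_p(a_0))$ and $v$ are those of the closed components $K_p(a_0+b)$, with $0<b<c$ available at $v$. We call them the *block* of $v$.

(b) The points $w\sqsubset_1v$ are the nonzero points $w\sqsubseteq_1p$. The nodes $w\sqsubset_2v$ are the $w\sqsubseteq_2p$ of level below $k$.

**Proof.** If $v$ is first, write its index as $a_0+c$ in normal form. Below $c$, availability at $p$ and at $v$ agree.

If $v=u^+$, write the index of $z(u)$ as $a_0+\Omega_{k+1}$ in normal form. Since $u\sqsubseteq_2p$, an index $b<\Omega_{k+1}$ is available at $p$ iff it is available at $v$, and it is then below $c$.

In both cases every closed component containing $p$ contains $v$. The points between $p$ and $v$ lie in closed components that miss $v$. This gives the claims about $\sqsubset_1$, and those about $\sqsubset_2$ follow from the definition. ∎

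**Lemma 3.5.** Let $K$ be a closed component with first node $r$ and base $c=\Omega_k\omega^e$ of level $k$. No point of $K$ is a $\sqsubset_2$-successor of $r$. The points of $K\setminus\{r\}$ form a copy, preserving $m$, of $W(e)$ formed with the bounds at $r$ of level below $k$.

**Proof.** For small $c$ this is the definition. For large $c$ we have $e=c$ and $d(r)=\Omega_{k+1}$. The points under $r$ form the components of index below $c$. The shift $\pi\mapsto\Omega_{k+1}+\pi$ of positions maps $K$ onto its part from $r^+$ on. ∎

### 3.3 Tracking chains

We recall the definitions of [W21, §§3.1, 3.4]. The indicator $\chi^\tau$ on $T^\tau$ is $0$ on parameters and $1$ at $\tau$. On a sum it takes the value of the last summand. On any other term $\vartheta^\sigma(\Delta+\eta)$ it equals $\chi^\tau(\eta)$ if $\eta$ is a limit and not fixed, and $\chi^\tau(\Delta)$ otherwise.

For large $\alpha=\vartheta^\sigma(\Delta+\eta)$ with $d(\alpha)=\Delta+\zeta$ and $\iota_\alpha(\Delta)=\alpha\cdot(\delta+q)$, put
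$$\lambda_\alpha=\iota_\alpha(\Delta)+\zeta,\qquad\mu_\alpha=\omega^{\delta+\chi^\alpha(\delta)+q}.$$
For $\alpha=\sigma^\infty$, both are $\alpha^\infty$. If $\mathrm{logend}(\xi)=\delta+q$, put
$$\varrho^\tau_\xi=\tau\cdot\bigl(\delta+\max(q-\chi^\tau(\delta),0)\bigr).$$
For large $\alpha$ as above, $\Delta$ has no $\vartheta^\alpha$-subterm. So (T1) and (T4) give
$$\lambda_\alpha,\mu_\alpha<\alpha^+,\qquad\beta^+<\alpha^+\ \text{ for every value }\beta<\alpha^+\text{ of }\vartheta^\alpha.\tag{3.1}$$

A *chain* $\boldsymbol\alpha$ consists of rows $(\alpha_{i,1},\dots,\alpha_{i,m_i})$, $1\le i\le n$. Put $\tau_{i,j}=\mathrm{end}(\alpha_{i,j})$. Let $\lambda$ be the greatest ordinal that is zero or a limit and has $\upsilon_\lambda\le\alpha_{1,1}$.

The *unit* $\tau_n^\star$ is the last $\tau_{i,j}\le\tau_{n,1}$ with $i<n$ and $j<m_i$, and then $n^\star=(i,j)$. If there is none, we leave $n^\star$ undefined and put $\tau_n^\star=1+\upsilon_\iota$ for the greatest $\iota\le\lambda$ with $\upsilon_\iota\le\tau_{n,1}$.

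Write $\tau=\tau_{n,m_n}$. Let $\tau'=\tau_n^\star$ if $m_n=1$, and $\tau'=\tau_{n,m_n-1}$ otherwise. The operators $\lambda_\tau,\mu_\tau$ are computed with $\sigma=\tau'$. Set
$$\rho=\begin{cases}\log(\tau/\tau')+1&m_n=1,\\ \varrho^{\tau'}_\tau+\tau'&m_n>1,\ \tau<\mu_{\tau'},\ \chi^{\tau'}(\tau)=0,\\ \varrho^{\tau'}_\tau+1&m_n>1,\ \tau<\mu_{\tau'},\ \chi^{\tau'}(\tau)=1,\\ \lambda_{\tau'}+1&m_n>1,\ \tau=\mu_{\tau'}.\end{cases}$$

**Definition 3.6.** For $\lambda$ zero or a limit, start with the chains $((\alpha))$, $\upsilon_\lambda\le\alpha\le\upsilon_{\lambda+1}$. Chains other than $((\upsilon_\lambda))$ are extended by two kinds of step.

* A *$\nu$-step* is allowed if $\tau'<\tau\in\mathbb E$. It appends some $\xi\in(0,\mu_\tau]$ to the last row.
* A *$\kappa$-step* appends a row $(\alpha)$ with $0<\alpha<\rho$, where $\alpha\ne\tau$ if $\nu$-steps are allowed.

Chains are ordered lexicographically. When compared with a $\kappa$-step, a $\nu$-step counts as $\tau$.

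From a chain $\boldsymbol\alpha$ in the third case of $\rho$, repeatedly take the greatest step. Delete any chain so reached by a $\kappa$-step $(\alpha)$ with $\mathrm{end}(\alpha)$ equal to the $\tau'$ of $\boldsymbol\alpha$. The last undeleted chain reached is $\mathrm{me}(\boldsymbol\alpha)$. The chains that remain are the *tracking chains*.

The requirement in [W21] that $\upsilon$-segments decrease along a chain is automatic by (3.1). We write $\boldsymbol\alpha[\xi]$ for $\boldsymbol\alpha$ with its last entry replaced by $\xi$, or removed if $\xi=0$.

To pass from the tree to chains, let $|a|_x$ be the order type of the indices below $a$ that are available at $x$. Put $\tau(x)=|c(x)|_x$ and $\sigma(x)=|\Omega_{\ell(x)}|_x$. For a node on a line, $\sigma(x)$ is $1$ at level $0$. Otherwise it is $\tau(x')$, where $x'$ is the greatest $\sqsubset_2$-predecessor of $x$.

**Lemma 3.7.** We have $\tau(s_k)=\upsilon_{1+k}$. Let $x$ be on a line, with level $k$ and base $c$. Then $c$ is large iff $\sigma(x)<\tau(x)\in\mathbb E$.

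(a) If $c$ is small, $|d(c)|_x=\log(\tau(x)/\sigma(x))$.

(b) If $c$ is large, $|d(c)|_x=\lambda_{\tau(x)}$. An available $a<\Omega_{k+2}$ is $k$-critical iff $\chi^{\tau(x)}(|a|_x)=1$.

**Proof.** Let $x$ be any node of level $k$ with large base. By (C), the collapse $|\cdot|_x$ preserves addition and $\omega$-powers. The available indices below $\Omega_{k+\omega}$ are all terms built by addition and $\vartheta_{k+1},\vartheta_{k+2},\dots$ from those below $\Omega_{k+1}$. Collapsing these parameters and renaming maps them isomorphically onto $T^{\tau(x)}$. By (T3), this renaming is $|\cdot|_x$ below $\Omega_{k+2}$. The value of $\tau(s_k)$ follows by induction.

Now let $x$ be on a line. The renaming that belongs to $x'$, or the identity if $k=0$, sends a base $c\in T$ to $\tau(x)$ and preserves degrees. This gives (a) and the criterion for largeness. For large $c\in T$, following it by $\iota_{\tau(x)}$ gives the renaming that belongs to $x$, so $|d(c)|_x=\lambda_{\tau(x)}$. For $c=\infty_k$, both sides are $\tau(x)^\infty$. By Definition 2.1 and Lemma 2.3, criticality obeys the recursion that defines $\chi$. ∎

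**Lemma 3.8.** Consider a line with large base and top $t$, and put $\tau=\tau(t)$. Its nodes are numbered by the ordinals $\xi\le\mu_\tau$. For $\xi<\mu_\tau$, node $\xi$ has collapsed degree $e_{\mathrm{logend}(\xi)}$, where
$$e_{\delta+q}=\tau\cdot\bigl(\delta+(q+1-\chi^\tau(\delta))\bigr).$$
If $\chi^\tau(\xi)=0$, this degree is $\varrho^\tau_\xi+\tau$, and the ghost of the node is its last child. Otherwise the degree is $\varrho^\tau_\xi$, and the ghost lies deeper.

**Proof.** By Lemmas 2.3 and 3.7, $\theta\mapsto e_\theta$ enumerates the collapsed critical indices. Those allowed as exponents are the ones with $\theta<\log\mu_\tau$. Replacing each exponent by its number $\theta$ maps the minor positions increasingly onto $(0,\mu_\tau)$, and sends node $\xi$ to $1+\xi$. Finally, for $\mathrm{logend}(\xi)=\delta+q$, we have $\chi^\tau(\xi)=1$ iff $q=0$ and $\chi^\tau(\delta)=1$. ∎

**Proposition 3.9.** There is an order isomorphism $\mathrm{tc}$ from the points onto the tracking chains. It sends $0$ to $((0))$ and $s_\lambda$ to $((\upsilon_\lambda))$ for limit $\lambda$. Let $y$ be on a line and $\mathrm{tc}(y)=\boldsymbol\alpha$.

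(a) If $m_n=1$, then $y$ is first on its line. The chain of its parent is $((\upsilon_\lambda))$ if $n=1$, and $\boldsymbol\alpha$ without its last row otherwise.

(b) If $m_n>1$, the chains $\boldsymbol\alpha[\xi]$, $\xi<\alpha_{n,m_n}$, list the earlier nodes of the line, preceded by the parent of $y$ if $m_n>2$. For a node $u$ of the line with chain $\boldsymbol\alpha[\xi]$, the parent of $z(u)$ has chain $\boldsymbol\alpha[\xi]$ if $\chi^{\tau'}(\xi)=0$, and $\mathrm{me}(\boldsymbol\alpha[\xi])$ otherwise.

(c) If $m_n>2$, the greatest $\sqsubset_2$-predecessor $y'$ of $y$ is its parent. If $m_n\le2$, then $\tau_n^\star=\sigma(y)$. In that case $y'$ has the initial chain ending at $\alpha_{i,j+1}$ if $n^\star=(i,j)$, and is otherwise on the spine or absent.

**Proof.** Let $y$ be node number $\xi$ of the line with index $a$ under $x$, and put $\alpha=|a|_x$. Define its chain as follows, omitting a last entry $0$.

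1. If $x$ has chain $((\upsilon_\lambda))$, take $((\upsilon_\lambda+\alpha,\xi))$.
2. If the chain of $x$ ends with a $\nu$-step and has $\tau'<\tau=\alpha\in\mathbb E$, append $1+\xi$ to its last row. Here $\tau(y)>\tau(x)$, so $\ell(y)=\ell(x)+1$ and $c(y)$ is large.
3. Otherwise append the row $(\alpha,\xi)$.

We first check the unit in cases 1 and 3. The candidates $\tau_{i,j}$ are the $\tau(w)$ for those proper ancestors $w$ whose chain ends with a $\nu$-step, at $\alpha_{i,j+1}$. Let $k=\ell(y)$. An ancestor $w$ after $y'$ has a $\sqsubseteq_2$-predecessor $w_k$ of level $k$, and $\tau(w)\ge\tau(w_k)>\tau(y)$ by (D). For $k=0$ this applies to every nonzero proper ancestor. On the other hand, $\tau(y')=\sigma(y)\le\tau(y)$.

If $y'$ comes after the node with chain $((\upsilon_\lambda))$, it is a candidate, since the first node of a line has no point as a $\sqsubset_2$-successor. So it supplies the unit. Otherwise no candidate qualifies. Then $\sigma(y)$ is some $1+\upsilon_\iota$ with $\iota\le\lambda$, and $\tau(y)<\upsilon_{\iota+1}$ if $\iota<\lambda$. The unit is again $\sigma(y)$. This proves (c). It also shows that $(\tau',\tau)=(\sigma(y),\tau(y))$ if $m_n=1$, while $\tau'=\tau(y)$ if $m_n>1$.

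Next compare the steps from the chain of $y$ with the tree, using Lemmas 3.7 and 3.8.

* If $m_n=1$ and $c(y)$ is large, the $\nu$-steps give the other nodes of the line of $y$. The $\kappa$-steps $\alpha<\tau$ give the first nodes of the lines under $y$, except for its ghost.
* Otherwise $\rho=|d(y)|_y+1$, except that $\rho=|d(y)|_y$ when $y$ is minor and its ghost is its last child. Apart from this ghost, the $\kappa$-steps give the first nodes of all lines under $y$ but the line of case 2. That line exists when $\nu$-steps are allowed, since then $\tau=\varrho^{\tau'}_\tau<\rho$. The $\nu$-steps give its nodes.

So the generated chains correspond, in order, to the points and the deeper ghosts of Lemma 3.8. From a minor node $u$ with a deeper ghost, the greatest steps follow the lines on the path to $z(u)$. The bases on this path exceed $\Omega_{\ell(u)+1}$ until $z(u)$ is reached. Hence exactly the chain of $z(u)$ is deleted, and $\mathrm{me}$ gives its parent. Parts (a) and (b) follow. ∎

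Let $\mathrm o=\mathrm{tc}^{-1}$, and let $\mathrm o_{i,j}(\boldsymbol\alpha)$ be the value of the initial chain ending at $\alpha_{i,j}$.

### 3.4 Evaluation

For $\alpha=|a|_x$, let $\kappa_x(\alpha)$ and $\hat\kappa_x(\alpha)$ be the order types of the points from $x$ up to, and excluding, the first and the last node of $K_x(a)$. If $x$ has large base, we allow every available $a<\Omega_{\ell(x)+2}$, forming the components as if $d(x)\ge a$. For a line with top $t$, let $\nu_t(\xi)$ be the distance from its first node to node $\xi$. That node is thus the ordinal
$$x+\kappa_x(\alpha)+\nu_t(\xi).$$
The following equations compute these quantities without taking suprema.

**Proposition 3.10.** Omit the subscript $x$. Let $t$ be the top of a line under $x$, with base $c$ of level $k$, and put $\gamma=\tau(t)$.

1. We have $\hat\kappa(0)=0$ and $\kappa(1)=1$. For a sum $\beta+\gamma$ in normal form, $\kappa(\beta+\gamma)=\hat\kappa(\beta)+\kappa(\gamma)$ and $\hat\kappa(\beta+\gamma)=\hat\kappa(\beta)+\hat\kappa(\gamma)$.
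2. We have $\kappa_t=\kappa$ up to $\gamma$ and $\hat\kappa_t=\hat\kappa$ below $\gamma$. For $c\in T$,
$$\hat\kappa(\gamma)=\kappa(\gamma)+\nu_t(\mu_\gamma)+\hat\kappa_t(|d(c)|_t),$$
without the middle term if $c$ is small.
3. If $c\ne\Omega_k$, then $\kappa(\gamma)=\hat\kappa(\bar\gamma)\cdot(\gamma/\bar\gamma)$. Here $\bar\gamma=|\bar c|$ for large $c$. For small $c$, it is the greatest element of $\{1\}\cup\mathbb E$ below $\gamma$.
4. We have $\nu_t(0)=0$ and $\nu_t(\xi+1)=\nu_t(\xi)+\hat\kappa_t(e_{\mathrm{logend}(\xi)})$. If $\theta>0$ and $\omega^\theta\mid\xi$, then $\nu_t(\xi+\omega^\theta)=\nu_t(\xi+1)+\kappa_t(\gamma\omega^\theta)$.
5. We have $s_k=\upsilon_{1+k+1}$ for non-limit $k$, and $s_k=\upsilon_k$ for limit $k$. Also $\mathrm o(((\upsilon_{\lambda+1})))=\upsilon_{\lambda+1}$.

**Proof.** Parts 1 and 2 restate the construction. Since $\kappa$ is continuous, they give $\kappa(\gamma\omega)=\hat\kappa(\gamma)\cdot\omega$. For non-epsilon $\gamma>1$ they give $\hat\kappa(\gamma)<\kappa(\gamma)\cdot2$. Part 3 for small $c$ follows by induction on $\log(\gamma/\bar\gamma)$.

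Let $c$ be large. By part 1, $\hat\kappa(\bar\gamma\xi)\ge\hat\kappa(\bar\gamma)\cdot\xi$ for $\xi<\gamma$, which gives the lower bound in part 3. For the upper bound, fix an available $a\in(\bar c,c)$ and put $\alpha=|a|$. Contract each maximal component in $W_x(a)$ of base at most $\bar c$ to a leaf. Such a component has order type at most $\hat\kappa(\bar\gamma)+1$. It suffices to show that the contracted tree has order type below $\gamma$.

Its uncontracted nodes of level $k$ have collapsed bases $\alpha'\in(\bar\gamma,\alpha]$, and $\alpha'^+<\gamma$ by Lemma 2.2(c). Moreover $\alpha'^+\le\alpha$ unless $\alpha'$ is a subterm of $\alpha$. To see this, apply (T1) to $\alpha'$ and the least $\vartheta^{\sigma(t)}$-subterm of $\alpha$ above it. So one infinite $\beta<\gamma$ bounds all $\alpha'^+$. By (D) and (3.1), it bounds all collapsed bases, degrees and line lengths of uncontracted nodes.

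The children of a node therefore have order type at most $\beta^2$. The tuples of Lemma 3.2, collapsed, show that the tree has rank $r\le(\beta+1)^n+1$ for some finite $n$. By induction on rank, its order type is at most $(\beta^2)^{r+1}$. This is below the epsilon number $\gamma$.

For part 4, put $L(\theta)=\sum_{0<\xi<\omega^\theta}\hat\kappa_t(e_{\mathrm{logend}(\xi)})$. We show $L(\theta)=\kappa_t(\gamma\omega^\theta)$ for $\theta>0$. Both sides are continuous and agree at $1$. At a successor we must compare
$$\bigl(\kappa_t(\gamma\omega^\theta)+\hat\kappa_t(e_\theta)\bigr)\cdot\omega\quad\text{with}\quad\hat\kappa_t(\gamma\omega^\theta)\cdot\omega.$$
If $\gamma\omega^\theta\in\mathbb E$, it equals $\theta$ and $e_\theta\in\{\theta,\theta+\gamma\}$, so both are $\hat\kappa_t(\theta)\cdot\omega$. Otherwise both are $\kappa_t(\gamma\omega^\theta)\cdot\omega$, because $e_\theta\le\gamma\omega^\theta\cdot2$.

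For part 5, induction with parts 2 and 3 and continuity shows that $\kappa_0$ fixes $\upsilon_1$, and that $\kappa_{s_k}$ fixes $\upsilon_{1+k}$ and $\upsilon_{1+k+1}$. By part 4, the line with top $s_k$ has length $\upsilon_{1+k+1}$. Adding these lengths gives the stated values. ∎

## 4 The Structure $\mathcal R_2$

Let $\mathrm{Pred}_i(\alpha)$ be the set of $<_i$-predecessors of $\alpha$. Let $\mathrm{pred}_i(\alpha)$ be its maximum, or $0$ if it has none.

**Theorem 4.1.** On points, $\le_i$ equals $\sqsubseteq_i$ for $i=1,2$. Consequently the following hold for every ordinal $\alpha$, with $\boldsymbol\alpha=\mathrm{tc}(\alpha)$.

(a) The ordinal $\alpha$ has no $<_1$-predecessor above $\upsilon_\lambda$ iff $(n,m_n)=(1,1)$. Further,
$$\mathrm{pred}_1(\alpha)=\begin{cases}\upsilon_\lambda&(n,m_n)=(1,1),\ 0<\upsilon_\lambda<\alpha_{1,1},\\ \mathrm o_{n-1,m_{n-1}}(\boldsymbol\alpha)&m_n=1<n,\\ \mathrm o(\boldsymbol\alpha[\xi])&m_n>1,\ \alpha_{n,m_n}=\xi+1,\ \chi^{\tau'}(\xi)=0,\\ \mathrm o(\mathrm{me}(\boldsymbol\alpha[\xi]))&m_n>1,\ \alpha_{n,m_n}=\xi+1,\ \chi^{\tau'}(\xi)=1,\\ 0&\text{otherwise.}\end{cases}$$
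The set $\mathrm{Pred}_1(\alpha)$ has limit type in exactly two cases. If $\alpha=\upsilon_\lambda>0$, it is $\bigcup_{0<\xi<\lambda}\mathrm{Pred}_1(\upsilon_\xi)$. If $m_n>1$ and $\alpha_{n,m_n}$ is a limit, it is $\bigcup_{\xi<\alpha_{n,m_n}}\mathrm{Pred}_1(\mathrm o(\boldsymbol\alpha[\xi]))$.

(b) The ordinal $\alpha$ is $\le_2$-minimal iff $m_n\le2$ and $\tau_n^\star=1$. Taking the first case that applies,
$$\mathrm{pred}_2(\alpha)=\begin{cases}\mathrm o_{n,m_n-1}(\boldsymbol\alpha)&m_n>2,\\ \mathrm o_{i,j+1}(\boldsymbol\alpha)&n^\star=(i,j),\\ \upsilon_\iota&\tau_n^\star=\upsilon_\iota<\alpha,\ \iota\text{ a limit},\\ \upsilon_{\iota+1}&\tau_n^\star=\upsilon_\iota,\ \iota\text{ a successor},\\ 0&\text{otherwise.}\end{cases}$$
The set $\mathrm{Pred}_2(\alpha)$ has limit type iff $\alpha=\upsilon_\lambda>0$. It is then $\{\upsilon_\xi:\xi\in I\cap\lambda\}$, which is cofinal in $\alpha$.

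**Proof.** For a node $y$, let $\mathcal B_y$ be the structure of the points before $y$, with $\le,\sqsubseteq_1,\sqsubseteq_2$. Write $x\preceq_iy$ for $\mathcal B_x\preceq_{\Sigma_i}\mathcal B_y$.

*Proof map.* It suffices to show that $\preceq_i$ equals $\sqsubseteq_i$ on points, since the recursion defining $\mathcal R_2$ has only one solution. Claim 4.2 constructs copies, and Claim 4.3 deduces elementarity from them. Claim 4.4 constructs finite sets that cannot be copied earlier, and these give the converse. This part uses only Sections 2, 3.1 and 3.2. Statements (a) and (b) are read off at the end.

**Claim 4.2.** Let $v\ne0$, let $e<d(v)$ be available at $v$, and put $y=\max(\{v\}\cup W_v(e))$. Let $F$ be a finite set of points $\le y$. There are a point $y'<v$ and an embedding $j:[0,y']\to[0,y]$ with $j(y')=y$ that fixes the elements of $F$ before $v$ and has $F$ in its range.

**Proof.** **Case 1:** $v$ is on a line, with level $k$ and base $c$. Choose an isolated $v_0\le v$ on this line, after all elements of $F$ that precede $v$. For any principal $c'<c$ of level $k$ available at $v$, the block of $v_0$ contains a component $K'$ of base $c'$ after those elements.

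Let $j$ be the identity before $K'$. By Lemma 3.4, the first node of $K'$ and $v_0$ have the same $\sqsubset_i$-predecessors before $K'$. By Lemma 3.3(a), it remains to embed $K'$ into $[v_0,y]$, preserving $m$, with $y$ and the rest of $F$ in the range.

If $e<\Omega_{k+1}$, take $c'=\Omega_k\omega^e$. This is below $c$, since either $c$ is small and $e<d(c)$, or $c$ is large and $e<c$. Lemma 3.5 maps $K'$ onto $\{v\}\cup W_v(e)$.

If $e\ge\Omega_{k+1}$, then $v$ is not isolated, so $v_0<v$. The bound $c$ imposes finitely many conditions $a^{*k}<c$ on the labels of the elements of $F$ under $v$. By Lemma 2.2(b), choose $c'$ of degree $e$ above all these $a^{*k}$.

Send the top of $K'$ to $v$. Send its minor node at position $\pi$ to position $\pi_0+\pi$ on the line of $v$, where $\pi_0$ is the position of $v_0$. The image has the same degree. It precedes $v$, because $\pi<\omega^{e+1}$ and $e<d(v)$. Keep all subsequent labels, which remain available since $c'<c$. The choice of $c'$ puts $F$ in the range.

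**Case 2:** $v=s_\lambda$ with $\lambda$ a limit. Choose a non-limit $k<\lambda$ such that $s_k$ follows the elements of $F$ before $v$. Let $k$ also bound the subscripts below $\lambda$ that occur in $e$ or in the labels of $F$ after $v$.

Let $f$ rename $\vartheta_{k+1+i}$ as $\vartheta_{\lambda+1+i}$ for $i<\omega$, keeping the indices below $\Omega_{k+1}$ as parameters. Then $e=f(e')$ for some $e'$. Send $s_k$ to $s_\lambda$. Along each path in $W_{s_k}(e')$, apply $f$ to the labels while the level exceeds $k$. At the first label of level at most $k$, apply $f$ to the index only, and keep all later labels.

The map $f$ preserves order and degrees, and it preserves criticality and availability at the shifted levels. So this embeds $W_{s_k}(e')$ into $W_{s_\lambda}(e)$, with $y$ and the elements of $F$ under $v$ in the range. It changes the value $m=k+1$ to $\lambda+1$ and keeps the other values of $m$. Hence it extends by the identity before $s_k$. ∎

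**Claim 4.3.** For points $x,y$, if $x\sqsubseteq_iy$, then $x\preceq_iy$.

**Proof.** For $i=1$, fix $x$ and use induction on $y$. Limits are immediate. Suppose $x\le y$ and $x\sqsubset_1y+1$.

If $d(y)>0$, put $(v,e)=(y,0)$. Otherwise $y$ is a leaf and ends a closed component $K_v(e)$. In both cases $x\le v$, since the components of $W_v(e)$ are closed and miss $y+1$. By Claim 4.2, every finite subset of $[0,y]$ has a copy before $y$ that fixes its part before $x$. As $x\preceq_1y$, we get $x\preceq_1y+1$.

For $i=2$, let $x\sqsubset_2y$ and use induction on $y$. We know $x\preceq_1y$. It remains to transfer a $\Sigma_2$-sentence $\varphi$, with parameters before $x$, from $\mathcal B_y$ to $\mathcal B_x$. Let $F$ consist of $x$, the parameters and the existential witnesses. Then $\varphi$ holds in every substructure of $\mathcal B_y$ that contains $F$. Choose $(v,e)$ for $y$ as above.

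If $x<v$, Claim 4.2 gives $y'<y$ with $x\sqsubset_2y'$ and $\mathcal B_{y'}\models\varphi$, and induction applies. If $x=v=s_\lambda$ with $\lambda$ a limit, Case 2 of that claim gives $s_k\sqsubset_2y'$. So $\varphi$ holds in $\mathcal B_{s_k}$, and it persists upwards along $s_k\preceq_1x$.

Otherwise $y$ is a leaf and $x$ is on a line, on the path from $v$ to $y$. So $y=\max W_x(e')$, where either $e'<d(x)$, or $x$ is a top and $e'=d(x)$. Let $k=\ell(x)$.

If $\ell(y)>k+1$, the block of $y$ contains cofinally many leaves of base $\Omega_{k+1}$ that are siblings of $y$. They are $\sqsubset_2$-successors of $x$, and induction applies to one after $F$.

If $\ell(y)=k+1$, then $e'$ is $k$-critical. The minor nodes of degree $e'$ are therefore cofinal before $x$ on its line. Choose one, $u$, after the elements of $F$ before $x$. Replacing $u$ by $x$ in all paths gives
$$\mathcal B_{u^+}\cong\mathcal B_u\cup[x,y),$$
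by Lemma 3.3(a) and because the node corresponding to $y$ is a ghost. So $\varphi$ holds in $\mathcal B_{u^+}$, and $u^+\preceq_1x$. ∎

For $i=1$ the claim also holds when $x$ is a ghost $z(u)$, as we may replace it by $u^+$.

A *covering* is a strictly increasing map $h$ that preserves $\sqsubseteq_1$ and $\sqsubseteq_2$ and satisfies $m(h(w))\ge m(w)$. Let $x_i$ be the $\sqsubseteq_2$-predecessor of $x$ of level $i$. In $W_x(e)$, the condition $m(y)>i$ says $x_i\sqsubset_2y$. The values of $m$ are not limits. So being a covering of a given finite set is a quantifier-free condition, with finitely many $x_i$ as parameters.

**Claim 4.4.** Let $e\in T$ be available at $x$, with $0<e\le d(x)$. There is a finite set $Z_x(e)\subseteq W_x(e)$ of points of $W(e)$ such that every covering of it into $W(e)$ has the last point in its range. In particular, it has no covering into $W(e')$ for $e'<e$.

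**Proof.** By induction on the well-founded subtrees, we prove this together with the following statement.

> $(*)$ For a top $t$ with base $c\in T$, there is a finite set $Z_t$ of points of $K(c)$, consisting of $t$ and descendants of $t$, that has no covering into any $K(c')$ with $c'<c$.

Assume $(*)$ for the children of $x$. Since $t\sqsubseteq_1w$ for all $w\in Z_t$, a covering of $Z_t$ into some $W(a)$ lands in one of its components.

A covering of $Z_t$ into $K(c)=K_s(c)$ must use the last point. Otherwise Claim 4.3, applied to the first and last points of $K_s(c)$, would move it into an earlier component under $s$, whose base is below $c$.

Write $e=c_1+\dots+c_n$ in normal form, with partial sums $a_i$. Let $Z_x(e)$ be the union of the $Z_{t_i}$ for $t_i=x\langle a_i,\top\rangle$. A covering into $W(e)$ sends $Z_{t_i}$ into a component of index $b_i$, where $\mathrm{end}(b_i)\ge c_i$. If $b_i=a_i$, it uses the last point of that component. So $b_i\ge a_i$ implies $b_{i+1}>a_i$, and hence $b_{i+1}\ge a_{i+1}$. Thus $b_n=e$, and the last point is used.

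Now assume the claim for $t$. We prove $(*)$. Let $k=\ell(t)$. As $m(t)=k$, only bases $c'$ of level $k$ need be considered. For $c=\Omega_k$, take $Z_t=\{t\}$.

For any other small $c$, take $Z_t=\{t\}\cup Z_t(d(c))$. If $c'=\Omega_k\omega^{e'}<c$, Lemma 3.5 turns a covering into $K(c')$ into a covering of $Z_t(d(c))$ into $W(e')$. This is impossible, since $e'<d(c)$.

For large $c$, take
$$Z_t=\{t\}\cup Z_t(\bar c+1)\cup Z_t(d(c)).$$
Suppose $h$ covers $Z_t$ into $K(c')$, with $c'<c$ least. The middle set forces $c'>\bar c$, so $d(c')<d(c)$. Let $v\sqsubseteq_2h(t)$ be of level $k$. It lies in $K(c')$, has $m(v)=k$, and is $\sqsubseteq_1$ every element of $h[Z_t]$.

We show that $v$ is on the line of $K(c')$. Otherwise the component $K'$ on whose line it lies has base below $c'$, by (D). The last node of $K'$ is not a ghost, since that would require a minor ancestor of $v$ of level below $k$. So it ends a closed component containing $v$. This gives $h[Z_t]\subseteq K'$, against the minimality of $c'$.

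Thus $d(v)\le d(c')<d(c)$. We reach a contradiction by covering $Z_t(d(c))$ into $W(d(v))$. Keep the images that lie under $v$. The value $m=k+1$ is preserved, because $t\sqsubset_2w$ implies $v\sqsubset_2h(w)$. The smaller values of $m$ are respected since $h$ is a covering.

There can be further images only if $v$ is minor. In that case write $z(v)=p\langle a_0+\Omega_{k+1},\top\rangle$. The structure $W(d(v))$ is formed without bounds, so it contains a full copy $K_p(a_0+c')$ of $K(c')$. This copy comes after all points of $W_v(d(v))$. Move the remaining images to their counterparts in it.

A point under $v$ that was $\sqsubset_1$ a moved image is $\sqsubseteq_1p$ by Lemma 3.4, so the relation persists. No point under $v$ was $\sqsubset_2$ a moved image. The moved images keep their values of $m$, since $v\sqsubseteq_2p$. This is the required covering. ∎

*Elementarity implies $\sqsubseteq_1$.* Let $x<y$ be points with $x\preceq_1y$. Then $x\ne0$. Suppose a closed component $K_v(e)$ contains $x$ but not $y$. Then $Z_v(e)\subseteq\mathcal B_y$. Reflecting it over $v$ and finitely many $v_i$ gives a covering into the part of $W_v(e)$ before $x$. This contradicts Claim 4.4.

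*Elementarity implies $\sqsubseteq_2$.* Let $x<y$ be points with $x\preceq_2y$, and put $k=\ell(x)$. We know $x\sqsubset_1y$. Let $g=y$ if $y$ is a descendant of $x$. Otherwise let $g=z(x)$, which must be a ghost. In either case, the first node of the line of any node after $x$ on the path to $g$ is $\sqsubseteq_1y$, and hence $\preceq_1y$.

**Case 1:** not $x\sqsubset_2g$. Consider the first node after $x$ on this path whose level is at most $k$. Let its line have first node $r$, top $t$ and base $c$. Its parent is a $\sqsubseteq_2$-successor of $x$, so $c$ is an index available at $x$ and $c<c(x)$.

Closed copies of the component of $t$, whose lines have the same $\sqsubset_2$-predecessors as $t$, occur cofinally before $x$. They are found in the blocks of the isolated nodes $\le x$ on the line of $x$. If $x$ is a limit of the spine, they are found under earlier spine nodes.

So $\mathcal B_x$ satisfies the $\Pi_2$-sentence saying that coverings of $Z_t$ occur cofinally. Its parameters are among the $x_i$ with $i<k$. The sentence passes to $\mathcal B_y$, and from there down to $\mathcal B_r$. But the block of $r$ consists of closed components with bases below $c$. This contradicts $(*)$.

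**Case 2:** $x\sqsubset_2g$, and $g$ is a ghost $z(u)$. Here $u\sqsubseteq_2x$ and $\ell(g)=\ell(u)+1$, so $u=x$. Let $Z=Z_x(d(x))$, which contains $g$, and put $Y=\{x\}\cup(Z\setminus\{g\})$.

Given a point $p<x$, consider the $\Sigma_2$-sentence that asserts the existence of a copy $h[Y]$ after $p$ with these two properties:

* It has the same relations as $Y$, internally and to the finitely many relevant $x_i$, $i<k$.
* Whenever $w\in Y$ and $w\sqsubset_1g$, the point $h(w)$ is $\sqsubseteq_1$ every later point.

It holds in $\mathcal B_g$, hence in $\mathcal B_y$, hence in $\mathcal B_x$. Since $x$ is a limit ordinal and closed components have last points, the copy in $\mathcal B_x$ satisfies $h(w)\sqsubset_1x$ whenever $w\sqsubset_1g$. In particular $p<h(x)\sqsubset_1x$. As $p$ was arbitrary, $x$ is not isolated, by Lemma 3.4.

Choose $p$ on the line of $x$ so late that all nodes of the line in $[p,x)$ have degree below $d(x)$. Then $h(x)$ lies in the subtree of one of them, say $v$. By Lemma 3.3(b), $v\sqsubseteq_2h(x)$.

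If $w\in Y$ and $w\sqsubset_1g$, the same lemma gives $x\sqsubseteq_2w$. So $h(w)$ lies in the subtree of $v$, and $h(w)\sqsubset_1z(v)$. Using $v^+\preceq_1x$, move the whole copy before $v^+$, fixing the parameters and the images that are already there.

Now put $h(g)=z(v)$. This preserves the $\sqsubset_1$-relations to $g$, and no element of $Z$ is $\sqsubset_2g$. Both $g$ and $z(v)$ have $m=k+1$. The other values of $m$ are respected because of the parameters $x_i$ and the relation $v\sqsubseteq_2h(x)$. So $h$ covers $Z$ into $W(d(v))$, although $d(v)<d(x)$. This contradicts Claim 4.4.

The only possibility left is $x\sqsubset_2g=y$. Hence $\le_i$ equals $\sqsubseteq_i$.

*Statements (a) and (b).* For an isolated point, Lemma 3.4 gives the greatest $<_1$-predecessor, and Proposition 3.9(a),(b) gives its chain. Any other nonzero point is the supremum of the $<_1$-chain of earlier nodes on its line or on the spine. If $(n,m_n)\ne(1,1)$, then $\upsilon_\lambda<\mathrm o_{1,1}(\boldsymbol\alpha)<_1\alpha$. With the values in Proposition 3.10(5), this proves (a).

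The $<_2$-predecessors of a nonzero point have its level as their order type. This is a limit only at the limits of the spine. For the other points, Proposition 3.9(c) locates the greatest predecessor. If $m_n\le2$ and $n^\star$ is undefined, that predecessor is the $s_k$ with $\upsilon_{1+k}=\tau_n^\star$, or is absent when $\tau_n^\star=1$. Proposition 3.10(5) now gives (b). ∎

**Corollary 4.5.** Let $x\ne0$ be a point.

(a) Its $\le_1$-successors extend to the end of the least closed component containing it, and are unbounded if there is none.

(b) If $c(x)$ is small, $x$ has no $<_2$-successor. Otherwise its $\le_2$-successors are the points of its subtree that are multiples of $\kappa=\kappa_x(\tau(x))$.

**Proof.** Only the last statement needs an argument. By Proposition 3.10, $\kappa$ is principal. An isolated $y\sqsupseteq_2x$ is preceded by a block whose length is principal and at least $\kappa$, so $y$ is a multiple of $\kappa$. The other $y\sqsupseteq_2x$ are limits of such multiples, or equal $s_\lambda=\kappa$.

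Any other point under $x$ lies in a copy of a component $K_x(c)$ with $c<c(x)$. By Proposition 3.10(1), it has the form $y_0+\eta$ with $0<\eta\le\hat\kappa_x(|c|_x)<\kappa$. ∎

**Proof of Theorem 1.1.** By Proposition 3.10(5), the spine enumerates the $\upsilon_\iota$ with $\iota\in I$. The ordinal $\upsilon_{\lambda+1}$ is the first node of the last line under $\upsilon_\lambda$, and its only $\sqsubset_2$-successor is its ghost. None of these points lies in a closed component. Parts 1 and 2 follow.

The first statement of part 3 is Corollary 4.5(b) for $x=s_k$, where $\kappa=\upsilon_{1+k}$. The supremum of a $<_2$-chain of limit type is a $<_2$-successor of each member. It therefore has limit level and is a limit of the spine. Conversely, every limit of the spine is such a supremum. ∎
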